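\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oo}{\otimes}

\title{Constant loops, Steenrod operations and framed $E_2$-formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGowan, Naef and O'Callaghan found that the mod $2$ formality of $S^2$ is incompatible with restriction to constant loops. We show that their defect belongs to a family of Steenrod operations which obstruct compatibility for all formal spaces and at all primes. For suspensions we compute the whole defect and prove that there is no other obstruction. Circle-equivariantly, compatibility fails for every formal space with non-trivial mod $p$ cohomology. Finally, no finite complex with mod $p$ cohomology in a positive degree is framed $E_2$-formal, whereas every space with even polynomial cohomology is.
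\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and take all coefficients in $k=\mathbb F_p$. Let $X$ be simply connected and of finite type. The Jones isomorphism \cite{Jo,Un}
\[
\psi\colon \HH(N^\bullet(X))\cong H^\bullet(LX)
\]
computes the cohomology of the free loop space from the normalized cochain algebra. By a \emph{formality} of $X$ we mean an equivalence of $E_1$-algebras $\gamma\colon H^\bullet(X)\to N^\bullet(X)$ inducing the identity on cohomology, and we call $X$ \emph{formal} if it has one. A formality gives an isomorphism $\phi_\gamma=\psi\circ\HH(\gamma)$ and a square
\begin{equation}\label{square}
\begin{tikzcd}[column sep=large]
\HH(H^\bullet(X)) \ar[r,"f"] \ar[d,"\phi_\gamma"'] & H^\bullet(X)\ar[d,equal]\\
H^\bullet(LX)\ar[r,"h"] & H^\bullet(X).
\end{tikzcd}
\end{equation}
Here $f$ is the projection onto Hochschild degree zero and $h$ is restriction to constant loops. We write $\Psi_\gamma=h\circ\phi_\gamma$.

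McGowan, Naef and O'Callaghan \cite[Theorem 1]{MNO} proved, by a calculation in the surjection operad, that \eqref{square} does not commute for $X=S^2$ and $p=2$. Their result is the case $X=S^2$ of formula (b) below, since $\Sq^0$ is the identity.

\begin{theorem}\label{thm:defect}
Let $\gamma$ be any formality of $X$, and let $x\in H^n(X)$, $n\geq 2$, satisfy $x^2=0$. Then
\begin{align*}
\text{\upshape(a)}&& \Psi_\gamma(x\oo x)&=\Sq^{n-1}x &&\text{if } p=2,\\
\text{\upshape(b)}&& \Psi_\gamma(1\oo x\oo x)&=\Sq^{n-2}x &&\text{if } p=2,\\
\text{\upshape(c)}&& \Psi_\gamma(x^{\oo p})&=\pm P^{j}x &&\text{if $p$ is odd and } n=2j+1,\\
\text{\upshape(d)}&& \Psi_\gamma(1\oo x^{\oo 3})&=\pm\beta P^{j}x &&\text{if $p=3$ and } n=2j+2.
\end{align*}
If one of these values is non-zero, then no formality makes \eqref{square} commute.
\end{theorem}

We call the operations on the right, in the degrees and at the primes shown, the \emph{critical operations}. For a suspension we compute $\Psi_\gamma$ on all of Hochschild homology for a standard choice of $\gamma$ (Proposition \ref{prop:formula}). This leads to a converse.

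\begin{theorem}\label{thm:susp}
Let $X=\Sigma Y$, with $Y$ connected and of finite type. Some formality of $X$ makes \eqref{square} commute if and only if all critical operations vanish on $\widetilde H^\bullet(X)$.
\end{theorem}

In particular, there are closed manifolds for which \eqref{square} fails at any given prime.

\begin{cor}\label{cor:examples}
The spaces $S^n$, $SU(n)$ and $\CP^n$ are formal, and the following hold.
\begin{enumerate}
\item For $S^n$, $n\geq2$, the square can be made to commute if and only if $(n,p)\neq(2,2)$.
\item For $SU(n)$ it can be made to commute if and only if $p\geq n$.
\item For $\CP^n$ with $n\equiv1 \pmod 4$ and $p=2$, it fails in degree $2n$ for every formality.
\end{enumerate}
\end{cor}

All the maps in \eqref{square} come from maps equivariant for the circle group $\T$. Once this is taken into account, the failure is universal.

\begin{theorem}\label{thm:equivariant}
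If $\widetilde H^\bullet(X)\neq0$, then there is no formality $\gamma$ of $X$ for which the square
\[
\begin{tikzcd}[column sep=large]
\HC^-(H^\bullet(X)) \ar[r,"f"] \ar[d,"\phi_\gamma"'] & H^\bullet(X\times B\T)\ar[d,equal]\\
H^\bullet_{\T}(LX)\ar[r,"h"] & H^\bullet(X\times B\T)
\end{tikzcd}
\]
commutes.
\end{theorem}

It is deduced in \cite{MNO} that $N^\bullet(S^2)$ is not formal as a framed $E_2$-algebra when $p=2$. By Corollary \ref{cor:examples}, the square \eqref{square} cannot prove this for any other simply connected sphere or any other prime. The conclusion nevertheless holds in great generality.

\begin{theorem}\label{thm:framed}
Let $X$ be an arbitrary space.
\begin{enumerate}
\item If $N^\bullet(X)$ is equivalent as a framed $E_2$-algebra to a commutative dg-algebra, then $H^\bullet(X)$ is concentrated in even degrees and has no non-zero nilpotent elements.
\item If $H^\bullet(X)$ is a polynomial algebra on at most countably many generators of positive even degree, then $N^\bullet(X)$ is formal as a framed $E_2$-algebra.
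\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:framed}
A finite-dimensional complex $X$ is framed $E_2$-formal if and only if $H^{>0}(X)=0$. For a compact connected Lie group $G$, the space $BG$ is framed $E_2$-formal if and only if $H_\bullet(G;\mathbb Z)$ has no $p$-torsion.
\end{cor}

Mandell observed that cochains with cohomology in a positive degree are never $E_\infty$-equivalent to a commutative dg-algebra (see \cite[Proposition 5.1]{FC}). For finite complexes, Theorem \ref{thm:framed} shows that the framed $E_2$-structure already detects this. In contrast, $S^n$ is $E_n$-formal \cite{HL}. Part (2) is the framed version, for cochain algebras, of a theorem of Horel \cite{Ho}. We prove it with the evenness argument of \cite[Theorem 4.1]{DHLSW}. We do not obtain a complete criterion for arbitrary spaces, either for \eqref{square} or for framed formality.

Our main tool is to multiply $p$ copies of a class placed at the $p$-th roots of unity. This construction is well known. B\"okstedt and Ottosen \cite{BO} use it to produce classes in $H^\bullet_\T(LX)$, it underlies the cyclotomic Frobenius \cite{NS}, and it appears in Floer theory \cite{Sei,Ch}. Here we use it to compare two different augmentations of one Hochschild complex.

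We end with a comment on string topology. For a closed formal manifold, evaluating $f$ and $\Psi_\gamma$ on the fundamental class gives two Calabi--Yau structures on its cohomology. For $S^2$ their difference accounts for Menichi's calculation of the BV operator \cite{Me,PT,MNO}. By Corollary \ref{cor:examples} they differ mod $2$ for every $\CP^{4i+1}$. Mukilraj K \cite{Mu} conjectures that they can be made to agree for a class of Lie groups containing $SU(n)$. The defect we find for $SU(n)$ lies below the top degree, so it does not contradict this conjecture. It does rule out extending the conjecture to the whole square.

\subsection{Conventions}
Complexes are cohomologically graded, and $\D$ is the derived $\infty$-category of $k$. Spaces are simplicial sets. For an object $E$ of $\D$ with an action of a group $G$ we write $H_G(E)=H^\bullet(E^{hG})$. Let $C_m\subset\T$ be the subgroup of order $m$. We have $H^\bullet(B\T)=k[u]$, and we choose generators $e_i\in H^i(BC_p)$ with $e_0=1$ and $ue_i=e_{i+2}$. Signs that play no role are written $\pm$.

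\subsection{Organisation of the paper}
Sections 2 and 3 describe the Hochschild complexes we need and the algebraic form of $h$. Section 4 relates $\Psi_\gamma$ to the total Steenrod power, and Section 5 computes it for suspensions. Section 6 treats framed $E_2$-algebras. The results above are proved in Section 7.

\section{Hochschild homology of square-zero extensions}\label{sec:HH}

For an $E_1$-algebra $A$, let $C(A)$ be the realization of the cyclic bar construction, with its natural $\T$-action \cite[Section III.2]{NS}. We put $\HH(A)=H^\bullet(C(A))$ and $\HC^-(A)=H_\T(C(A))$. If $A$ is a dg-algebra, then $C(A)$ is the Hochschild complex, normalized unless we say otherwise. The chain $a_0\oo\dots\oo a_m$ has degree $\sum|a_i|-m$, and the circle action induces Connes' operator $B$ \cite{Hoy}.

Let $W$ be a complex and let $\sigma W$ be a copy of it with degrees raised by one. Let $A=k\oplus\sigma W$, with zero product on $\sigma W$. Giving $W$ weight one yields a $\T$-equivariant splitting
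\[
C(A)=k\oplus\bigoplus_{m\geq1}K_m(W).
\]
The summand $K_m(W)$ is spanned by the chains
\[
[v]_0=\pm\,\sigma w_1\oo\dots\oo\sigma w_m,\qquad [v]_1=\pm\,1\oo\sigma w_1\oo\dots\oo\sigma w_m,
\]
where $v=w_1\oo\dots\oo w_m\in W^{\oo m}$. Let $t$ be the cyclic permutation of $W^{\oo m}$, with its Koszul sign. For suitable signs above, equal to $+$ when $m=1$, the Hochschild differential $b$ and the operator $B$ are
\begin{equation}\label{eq:bB}
b[v]_1=\pm[(1-t)v]_0,\qquad B[v]_0=[(1+t+\dots+t^{m-1})v]_1,\qquad b[v]_0=B[v]_1=0.
\end{equation}
Thus $K_m(W)\cong\sigma(\mathcal P_{\leq1}\oo_{C_m}W^{\oo m})$, where $\mathcal P_{\leq 1}$ consists of the first two terms of the periodic free resolution $\mathcal P$ of $k$ over $k[C_m]$. The inclusion into $\mathcal P$ gives a natural map
\begin{equation}\label{eq:rho}
\rho_m\colon K_m(W)\to\sigma (W^{\oo m})_{hC_m}\to\sigma (W^{\oo m})_{h\Sigma_m}.
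\end{equation}

Now let $V$ be a graded vector space with a homogeneous basis. A \emph{word} is a non-empty tensor product of basis elements. Each word is uniquely of the form $v=w^{\oo r}$, where $w$ is a word that is not a proper power. If $w$ has length $l$, then $t^lv=(-1)^{(r-1)|w|}v$. We call $v$ \emph{admissible} if $t^lv=v$, and we then put $\bar v=v+tv+\dots+t^{l-1}v$.

\begin{lemma}\label{lem:basis}
The positive weight part of $\HH(k\oplus\sigma V)$ has a basis consisting of the classes $[v]_0$ and $[\bar v]_1$, where $v$ runs over the admissible words up to rotation. The kernel of $B$ on this part is spanned by all the $[\bar v]_1$ together with those $[v]_0$ for which $p\mid r$.
\end{lemma}

\begin{proof}
By \eqref{eq:bB}, the cohomology of $K_m(V)$ consists of the coinvariants and the invariants of $t$ on $V^{\oo m}$. The rotations of $v$ span a summand of $V^{\oo m}$ which is induced from the character $kv$ of $\langle t^l\rangle$. Its coinvariants and invariants vanish unless $v$ is admissible. In that case they are spanned by $v$ and $\bar v$ respectively, and $B[v]_0=r[\bar v]_1$.
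\end{proof}

\section{The restriction to constant loops}

If $A$ is an $E_\infty$-algebra, then $C(A)$ is the tensor $A^{\oo\T}$ in $E_\infty$-algebras \cite[Proposition IV.2.2]{NS}. The map $\T\to\pt$ therefore induces a natural augmentation
\[
\varepsilon\colon C(A)\to A,
\]
which is $\T$-equivariant for the trivial action on $A$. For a commutative dg-algebra it is the projection onto Hochschild degree zero, so for $A=H^\bullet(X)$ it induces $f$. For $A=N^\bullet(X)$, the Jones map is the canonical map $A^{\oo\T}\to N^\bullet(\Map(\T,X))$, and its composite with $h$ is $\varepsilon$. Hence
\[
\Psi_\gamma=\varepsilon\circ\HH(\gamma).
\]
The following form of the Yoneda lemma lets us recognize $\varepsilon$ in other models.

\begin{lemma}\label{lem:yoneda}
Let $F$ be a contravariant functor from the $\infty$-category of spaces to $\D$. Two natural transformations $F\to N^\bullet$ are homotopic if their values at $\pt$ are. The same holds for pointed spaces, with reduced cochains $\widetilde N^\bullet$ in place of $N^\bullet$ and $S^0$ in place of $\pt$.
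\end{lemma}

\begin{proof}
The functor $N^\bullet(X)=k^{\Map(\pt,X)}$ is the right Kan extension of $k$ from the object $\pt$. Thus $\Map(F,N^\bullet)\simeq\Map(F(\pt),k)$. On pointed spaces $N^\bullet(Y)=k^{\Map_*(S^0,Y)}$, so $\Map(F,N^\bullet)\simeq\Map(F(S^0),k)$. The claim follows because $\widetilde N^\bullet$ is a natural retract of $N^\bullet$.
\end{proof}

In \cite[Section 3]{MNO}, following \cite{Un}, the map $h\circ\psi$ is described by a chain map from the unnormalized Hochschild complex of $N^\bullet(X)$ to $N^\bullet(X)$. This chain map is defined for all simplicial sets $X$, is strictly natural, and is the identity in Hochschild degree zero. By Lemma \ref{lem:yoneda} it represents $\varepsilon$, so our square is the one considered there. We use this representative, again called $\varepsilon$, in the next proof.

\begin{lemma}\label{lem:circle}
Let $x\in N^1(\Delta^1/\partial\Delta^1)$ be dual to the non-degenerate edge. Then $\varepsilon(x^{\oo m})=\pm x$ for all $m\geq1$.
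\end{lemma}

\begin{proof}
For $1$-cochains $a_1,\dots,a_m$ on any simplicial set $X$, the chain $a_1\oo\dots\oo a_m$ has degree one. Since $N^1(\Delta^1)$ is one-dimensional, naturality for an edge $e\colon\Delta^1\to X$ gives
\[
\varepsilon(a_1\oo\dots\oo a_m)(e)=c_m\,a_1(e)\cdots a_m(e)
\]
for a universal constant $c_m$. We have $c_1=1$.

On $\Delta^2$ consider the cochains $g=[02]^*$, $z=[01]^*+[02]^*$ and $w=[12]^*+[02]^*$. They satisfy
\[
dz=dw=0,\qquad zw=\pm dg\neq0,\qquad wz=ww=gw=wg=0.
\]
So for $m\geq1$ the chain $z\oo w^{\oo m}\pm g\oo w^{\oo(m-1)}$ is a cocycle for a suitable sign. Its image under $\varepsilon$ is $(c_{m+1}\pm c_m)g$, which must also be a cocycle. As $dg\neq 0$, we get $c_{m+1}=\pm c_m$.
\end{proof}

\section{Power operations}

Let $A\in\D$ and $x\in H^n(A)$. The $p$-th tensor power of $x\colon k[-n]\to A$ is $C_p$-equivariant, and $C_p$ acts trivially on $k[-n]^{\oo p}$. This defines a natural class $\langle x\rangle\in H^{pn}_{C_p}(A^{\oo p})$. If $A$ is an $E_\infty$-algebra, the equivariant multiplication $A^{\oo p}\to A$ sends $\langle x\rangle$ to the \emph{total power} $\St(x)\in H^{pn}_{C_p}(A)$.

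If $A$ is a commutative dg-algebra, then $k[-n]^{\oo p}\to A$ is a strict map between complexes with trivial action. Therefore
\begin{equation}\label{eq:strict}
\St(x)=x^pe_0.
\end{equation}
If $A=N^\bullet(X)$, we write $\St(x)=\sum_i D_i(x)e_i\in H^\bullet(X\times BC_p)$. The coefficients are given by Steenrod's construction \cite[Chapter VII]{SE}. For $p=2$ we have $D_i(x)=\Sq^{n-i}x$. For odd $p$ we have
\begin{equation}\label{eq:steenrod}
D_{(n-2j)(p-1)}(x)\doteq P^jx,\qquad D_{(n-2j)(p-1)-1}(x)\doteq\beta P^jx,
\end{equation}
where $\doteq$ means equality up to a non-zero scalar depending only on $p$, $n$ and $j$. Up to such scalars, the critical operations are thus $D_{p-1}$ in cases (a) and (c), and $D_p$ in cases (b) and (d). Moreover, at every prime,
\begin{equation}\label{eq:bottom}
D_{n(p-1)}(x)\doteq x.
\end{equation}

For an $E_1$-algebra $A$ there is a natural $C_p$-equivariant map $\iota\colon A^{\oo p}\to C(A)$. It is the inclusion of the $0$-simplices of the $p$-fold edgewise subdivision. For an $E_\infty$-algebra it is the map $A^{\oo C_p}\to A^{\oo\T}$ \cite[Sections III.2 and IV.2]{NS}. The class
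\[
\Pi(x)=\iota\langle x\rangle\in H^{pn}_{C_p}(C(A))
\]
is therefore natural for $E_1$-maps, and for an $E_\infty$-algebra it satisfies
\begin{equation}\label{eq:key}
\varepsilon(\Pi(x))=\St(x).
\end{equation}

\begin{lemma}\label{lem:restriction}
For every $E\in\D$ with a $\T$-action, each class in $H_{C_p}(E)$ is uniquely of the form $\mathrm{res}(a)+e_1\,\mathrm{res}(b)$ with $a,b\in H_\T(E)$.
\end{lemma}

\begin{proof}
As $\T/C_p$ is a finite complex, $E^{hC_p}\simeq(N^\bullet(\T/C_p)\oo E)^{h\T}$. The map $\T/C_p\to BC_p$ is surjective on fundamental groups, so $e_0$ and $e_1$ restrict to a basis of $H^\bullet(\T/C_p)$. Regarded as classes in $H_\T(N^\bullet(\T/C_p))$, they thus define a $\T$-equivariant equivalence $k\oplus k[-1]\to N^\bullet(\T/C_p)$. Tensor it with $E$ and take homotopy fixed points.
\end{proof}

\begin{prop}\label{prop:universal}
There are $a_0,a_1\in k$, depending only on $p$ and $n$, such that
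\[
D_{p-1}(x)=a_0\Psi_\gamma(x^{\oo p}),\qquad D_p(x)=a_1\Psi_\gamma(1\oo x^{\oo p})
\]
for every space $X$, every formality $\gamma$ of $X$, and every $x\in H^n(X)$ with $x^2=0$.
\end{prop}

\begin{proof}
Let $\Lambda=k[x]/x^2$ with $|x|=n$, and let $E$ be the weight $p$ summand of $C(\Lambda)$. It has the basis
\[
\xi_0=x^{\oo p},\qquad \xi_1=1\oo x^{\oo p},
\]
in degrees $pn-(p-1)$ and $pn-p$. Here $t$ acts by $(-1)^{(p-1)(n-1)}=1\in k$. So \eqref{eq:bB} gives $b=0$ and $B\xi_0=\pm p\,\xi_1=0$.

As an object with $\T$-action, $E$ is an extension of its two cohomology groups, each with trivial action. The extension class lies in $H^2(B\T)\cong k$ and is, up to sign, the scalar by which $B$ acts. Hence $E$ splits equivariantly. The $\xi_i$ therefore lift to classes $\tilde\xi_i\in H_\T(E)$, whose restrictions form a basis of $H_{C_p}(E)$ over $H^\bullet(BC_p)$. The map $\iota$ preserves weights, so $\Pi(x)\in H^{pn}_{C_p}(E)$. For degree reasons,
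\[
\Pi(x)=a_0\tilde\xi_0e_{p-1}+a_1\tilde\xi_1e_p
\]
for scalars $a_0,a_1$. These depend only on $\Lambda$.

Given $X$, $\gamma$ and $x$, the $E_1$-map $\Lambda\to H^\bullet(X)\to N^\bullet(X)$ yields a $\T$-equivariant map
\[
\kappa\colon E\to C(N^\bullet(X))\xrightarrow{\ \varepsilon\ }N^\bullet(X).
\]
By naturality of $\Pi$ and \eqref{eq:key},
\[
\St(x)=a_0\kappa(\tilde\xi_0)e_{p-1}+a_1\kappa(\tilde\xi_1)e_p.
\]
The class $\kappa(\tilde\xi_i)$ lies in $H^\bullet(X)[u]$ and has constant term $\Psi_\gamma(\xi_i)$. The first summand thus involves only $e_{p-1},e_{p+1},\dots$, and the second only $e_p,e_{p+2},\dots$. Comparing the coefficients of $e_{p-1}$ and $e_p$ proves the claim.
\end{proof}

\section{Suspensions}

For a pointed simplicial set $(Y,y_0)$ we use the Kan suspension
\[
\Sigma Y=(Y*\Delta^0)/(Y\cup y_0*\Delta^0).
\]
Its non-degenerate simplices, apart from the base point, are the cones on the non-degenerate simplices of $Y$ other than $y_0$. Every proper front face of such a cone lies in $Y$ and is collapsed. The Alexander--Whitney product of two reduced cochains is therefore zero. So, with $W=\widetilde N^\bullet(Y)$, we have a natural isomorphism of dg-algebras
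\[
N^\bullet(\Sigma Y)=k\oplus\sigma W.
\]
The complex $W$ is a non-unital $E_\infty$-algebra. Let $\mu_m\colon(W^{\oo m})_{h\Sigma_m}\to W$ be its multiplication.

\begin{lemma}\label{lem:weight}
On $K_m(W)$, the augmentation of $N^\bullet(\Sigma Y)$ is homotopic to $\pm\sigma\mu_m\circ\rho_m$.
\end{lemma}

\begin{proof}
The component of $\varepsilon|_{K_m(W)}$ in $k$ vanishes, by naturality for the inclusion of the base point. We are thus comparing two natural transformations $K_m(\widetilde N^\bullet(Y))\to\sigma\widetilde N^\bullet(Y)$ of homotopy invariant functors. By Lemma \ref{lem:yoneda} we may take $Y=S^0$.

Then $W=k$ and $\Sigma Y=\Delta^1/\partial\Delta^1$. The complex $K_m(k)$ has zero differential, and is spanned by $x^{\oo m}$ in degree one and $1\oo x^{\oo m}$ in degree zero. A map to $\sigma k$ is determined up to homotopy by its value on $x^{\oo m}$. For $\sigma\mu_m\circ\rho_m$ this value is $\pm x$. For $\varepsilon$ it is $\pm x$ by Lemma \ref{lem:circle}.
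\end{proof}

Let $V=\widetilde H^\bullet(Y)$. A linear choice of representing cocycles $V\to W$ gives a quasi-isomorphism of dg-algebras $\gamma_0\colon k\oplus\sigma V\to k\oplus\sigma W$. We call it the \emph{standard formality}. The next result evaluates $\Psi_{\gamma_0}$ on the whole basis of Lemma \ref{lem:basis}.

\begin{prop}\label{prop:formula}
Let $v=w^{\oo r}$ be an admissible word, with $w$ not a proper power. Let $y\in\widetilde H^d(Y)$ be the cup product of the letters of $w$. Then $\Psi_{\gamma_0}[v]_0=\pm\sigma(y^r)$ and
\[
\Psi_{\gamma_0}[\bar v]_1=
\begin{cases}
\sigma(y^{r-2}\,\Sq^{d-1}y)&\text{if $p=2$ and $r$ is even},\\
\pm\sigma(\beta P^{(d-1)/2}y)&\text{if $p=r=3$ and $d$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
The first formula is immediate from Lemma \ref{lem:weight}. For the second, let $l$ be the length of $w$ and $m=rl$. Let $\Sigma_r\subset\Sigma_m$ permute the $r$ copies of $w$, and let $G\subset\Sigma_r$ be the stabilizer of the vector $v$. Then $G=\Sigma_r$ if $p=2$ or $d$ is even. Otherwise $G=A_r$, and $r$ is odd by admissibility. In both cases $G$ contains the $r$-cycle $t^l$.

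The $G$-invariant cocycle $v$ gives a map
\[
q\colon H_1(G;k)\to H^{rd-1}\big((W^{\oo m})_{h\Sigma_m}\big)\xrightarrow{\mu_m}\widetilde H^{rd-1}(Y).
\]
Multiplying first within each copy of $w$, we see that $q$ is also the map obtained in the same way from $y^{\oo r}$ and $\mu_r$.

In the bar resolution, the image of $[\bar v]_1$ in $H_1(C_m;V^{\oo m})$ is represented by $\sum_{i<l}[t]\oo t^iv$. The relation $[gg']\oo v\sim[g]\oo g'v+[g']\oo v$ shows that this is homologous to $[t^l]\oo v$. By Lemma \ref{lem:weight},
\[
\Psi_{\gamma_0}[\bar v]_1=\pm\sigma q(t^l).
\]

The group $H_1(G;k)=G^{\mathrm{ab}}\oo k$ is non-zero in only two cases. The first is $p=2$ and $r\geq2$. Then the class of $t^l$ is $r-1$ times that of a transposition. Restricting to $\Sigma_2\subset\Sigma_r$ shows that $q$ sends a transposition to $y^{r-2}D_1(y)=y^{r-2}\Sq^{d-1}y$. The second case is $p=r=3$ with $d$ odd. Then $G=C_3$ and $q(t^l)=\pm D_1(y)$, which equals $\pm\beta P^{(d-1)/2}y$ by \eqref{eq:steenrod}.
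\end{proof}

\section{Framed little disks operad}

A framed $E_2$-algebra is an algebra in $\D$ over the operad $E_2\rtimes\T$ of framed little disks. The unary operations give it a $\T$-action. Every $E_\infty$-algebra is a framed $E_2$-algebra with trivial action.

\begin{lemma}\label{lem:framedSt}
Let $A$ and $A'$ be $E_\infty$-algebras and let $g\colon A\to A'$ be a map of the underlying framed $E_2$-algebras. The map $H_{C_p}(A)\to H_{C_p}(A')$ induced by the $\T$-equivariant map $g$ sends $\St(x)$ to $\St(g(x))$.
\end{lemma}

\begin{proof}
Take a small framed disk $U$ centred at $1/2$ in the unit disk, and let $\zeta$ generate $C_p$. Rotating the configuration $(U,\zeta U,\dots,\zeta^{p-1}U)$ by $\zeta$ has the same effect as permuting its labels cyclically. It is therefore a strict fixed point for a diagonal subgroup $C_p\subset\T\times\Sigma_p$. So it defines a map $A^{\oo p}\to A$, natural in framed $E_2$-algebras, which is equivariant for cyclic permutation on the source and for $C_p\subset\T$ on the target. For an $E_\infty$-algebra this is the usual equivariant multiplication, because the space of $p$-ary $E_\infty$-operations is contractible. Now apply naturality to $\langle x\rangle$.
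\end{proof}

We turn to the construction of framed maps. The even $E_2$-cell structure used below is known (compare \cite{ABM}). We include the argument in the form we need.

\begin{prop}\label{prop:even}
Let $A$ be a framed $E_2$-algebra with cohomology in even degrees, and let $a\in H^{2d}(A)$. Regard $k[x]$, with $|x|=2d$, as a commutative dg-algebra. There is a map of framed $E_2$-algebras $k[x]\to A$ sending $x$ to $a$.
\end{prop}

\begin{proof}
We first build $k[x]$ from $E_2$-cells. Give $x$ weight one, and work with non-negatively weighted augmented $E_2$-algebras $R$ that are $k$ in weight zero. Let $Q(R)$ be the derived $E_2$-indecomposables. Then $Q(R)[2]$ is the reduced double bar construction of $R$ (\cite[Theorem 1.3]{BM}, \cite[Theorem 13.7]{GKRW}). The reduced bar construction of $k[x]$ has a single cohomology class, of weight one and degree $2d-1$. Hence, in each weight $j\geq1$, $Q(k[x])$ has a single class, of the even degree $j(2d-2)+2$.

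Suppose $R\to R'$ is an equivalence in weights below $j$. Then its cofibre in weight $j$ agrees with that of $Q(R)\to Q(R')$. Indeed, in the operadic bar construction computing $Q$, every term of weight $j$ involving an operation of arity at least two depends only on lower weights.

Let $R_1$ be the free $E_2$-algebra on $x$. Suppose $R_{j-1}\to k[x]$ is an equivalence in weights below $j$, and that $R_{j-1}$ has cells only in those weights. Then $Q(R_{j-1})$ vanishes in weight $j$. So the fibre of $R_{j-1}\to k[x]$ in weight $j$ has a single class, of odd degree $n_j$. Attaching an $E_2$-cell along it gives $R_j\to k[x]$, an equivalence in weights at most $j$. In the limit, $k[x]\simeq\operatorname{colim}R_j$.

Now forget weights and augmentations, and put $M_j=\Map_{E_2}(R_j,A)$. We have $\pi_iM_1=H^{2d-i}(A)$, and there are fibre sequences
\[
M_j\to M_{j-1}\to\Map_\D(k[-n_j],A).
\]
The last space is connected and has no even homotopy groups. By induction, the $M_j$ have no odd homotopy groups at any base point, and $M_j\to M_{j-1}$ is surjective on $\pi_0$ and on all homotopy groups. By the Milnor sequence, $M=\lim M_j=\Map_{E_2}(k[x],A)$ has no odd homotopy groups. It also contains a map sending $x$ to $a$.

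Finally, the $\infty$-category of framed $E_2$-algebras is the homotopy fixed points of a $\T$-action on that of $E_2$-algebras (see \cite[Remark 2.2]{DHLSW} and the references there). Framed maps $k[x]\to A$ are therefore the sections of a fibration over $B\T=\CP^\infty$ with fibre $M$. The obstruction to extending a section over the $2i$-cell lies in $\pi_{2i-1}M=0$. So every point of $M$ extends to a section.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Fix one of the four cases. Let $\theta$ be its critical operation and $\xi$ its Hochschild class. By Proposition \ref{prop:universal} and the description of the $D_i$, we have $\theta(x)=a\Psi_\gamma(\xi)$ for a scalar $a$ independent of $X$, $\gamma$ and $x$.

To find $a$, take $X=\Sigma K(k,n-1)$ and $x=\sigma y$, where $y$ is the fundamental class. Proposition \ref{prop:formula} for $v=y^{\oo p}$, together with the stability of Steenrod operations, gives $\Psi_{\gamma_0}(\xi)=\pm\theta(x)$. This class is non-zero, because $\theta$ acts non-trivially on some class of degree $n-1$ in a product of copies of $BC_p$. In cases (a) and (b), take the external product of $n-1$ copies of $e_1$. In case (c), take that of $j$ copies of $e_2$. In case (d), take that of $e_1$ and $j$ copies of $e_2$.

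Hence $a=\pm1$, which proves the formulas. The last assertion holds because $\xi$ has positive Hochschild degree, so $f(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:susp}]
Every class in $\widetilde H^\bullet(\Sigma Y)$ has square zero, so the condition is necessary by Theorem \ref{thm:defect}.

Conversely, assume that the critical operations vanish. By stability, every $y\in\widetilde H^d(Y)$ then satisfies $y^p=0$. It also satisfies $\Sq^{d-1}y=0$ if $p=2$, and $\beta P^{(d-1)/2}y=0$ if $p=3$ and $d$ is odd. Put $H=k\oplus\sigma V$ with $V=\widetilde H^\bullet(Y)$, and let $\overline{\HH}$ be the kernel of $\HH(H)\to k$. Lemma \ref{lem:basis} and Proposition \ref{prop:formula} show that
\begin{equation}\label{eq:kerB}
\Psi_{\gamma_0}\text{ vanishes on }\ker B\cap\overline{\HH}.
\end{equation}
We use this to correct $\gamma_0$.

The augmentation of $H$ induces a map
\[
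\pi\colon\HH(H)\to\HH(H;k)=\operatorname{Tor}^H(k,k)=\bigoplus_{m\geq0}V^{\oo m},
\]
with $\pi[v]_0=0$ and $\pi[v]_1=v$. It is injective on the image of $B$. The composite $\pi B$ is natural for maps of augmented $E_1$-algebras. If $\mathrm{pr}$ denotes the projection onto the summand $V$, then \eqref{eq:bB} gives
\[
f=\sigma\circ\mathrm{pr}\circ\pi B\quad\text{on }\overline{\HH}.
\]
By \eqref{eq:kerB} there is a linear map $F\colon\bigoplus_{m\geq1}V^{\oo m}\to V$ of degree zero such that
\[
\Psi_{\gamma_0}=\sigma\circ F\circ\pi B\quad\text{on }\overline{\HH}.
\]
Evaluating on $[y]_0$ for $y\in V$ shows that $F$ is the identity on $V$.

The bar construction of $H$ is the tensor coalgebra on $V$ with zero differential. So $F$ extends to an automorphism $\widehat F$ of this dg-coalgebra with $\mathrm{pr}\circ\widehat F=F$. In other words, $F$ defines an $A_\infty$-automorphism $\alpha$ of the augmented algebra $H$. It induces the identity on cohomology and $\widehat F$ on $\operatorname{Tor}^H(k,k)$. On $\overline{\HH}$ we obtain
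\[
f\circ\HH(\alpha)=\sigma\circ\mathrm{pr}\circ\widehat F\circ\pi B=\Psi_{\gamma_0}.
\]
Both sides also send $1$ to $1$. The formality $\gamma=\gamma_0\circ\alpha^{-1}$ therefore satisfies $\Psi_\gamma=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(1) The only critical operation of degree zero is $\Sq^0$ on $H^2$. The claim follows from Theorem \ref{thm:susp}.

(2) The group $SU(n)$ has torsion-free cohomology, so it is formal by \cite[Theorem 2.2.7]{EL}. Its generator $x\in H^3$ has square zero. If $n>p$, restriction to $\Sigma\CP^{n-1}\subset SU(n)$ shows that $P^1x\neq0$, where $P^1$ means $\Sq^2$ if $p=2$. Theorem \ref{thm:defect} then applies.

If $p\geq n$, there is a mod $p$ cohomology equivalence $S^3\times S^5\times\dots\times S^{2n-1}\to SU(n)$ \cite{Ser}. So $N^\bullet(SU(n))$ is, as an $E_\infty$-algebra, the tensor product of the cochains of these spheres. Both $C(-)$ and $\varepsilon$ are compatible with tensor products. Hence the tensor product of the formalities given by (1) makes \eqref{square} commute.

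(3) Write $H^\bullet(\CP^n)=k[z]/z^{n+1}$. The obstructions to formality lie in Hochschild cohomology of arity $i\geq3$ and internal degree $2-i$ \cite{Ka}. The $i$-th generator of the periodic bimodule resolution has internal degree $(n+1)i$ for even $i$, and $(n+1)(i-1)+2$ for odd $i$. An obstruction cochain would send it to a degree above $2n$, so $\CP^n$ is formal.

Now let $p=2$ and $n=2m-1$ with $m$ odd. The class $x=z^m$ has square zero, and Theorem \ref{thm:defect}(b) gives
\[
\Psi_\gamma(1\oo x\oo x)=\Sq^{2m-2}z^m=m\,z^n\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Let $\gamma$ be a formality and $H=H^\bullet(X)$. The two composites in the square are induced by the $\T$-equivariant maps $\varepsilon\colon C(H)\to H$ and $\varepsilon\circ C(\gamma)\colon C(H)\to N^\bullet(X)$. Suppose they agree on $H_\T(C(H))$. By Lemma \ref{lem:restriction}, the two induced maps $H_{C_p}(C(H))\to H^\bullet(X\times BC_p)$ agree as well.

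Choose $0\neq x\in H^n(X)$ with $n>0$, and evaluate both maps on $\Pi(x)$. By \eqref{eq:strict} and \eqref{eq:key} we get
\[
x^pe_0=\sum_iD_i(x)e_i.
\]
This contradicts \eqref{eq:bottom}, since $n(p-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
(1) Let $g\colon S\to N^\bullet(X)$ be an equivalence of framed $E_2$-algebras, with $S$ a commutative dg-algebra. Let $x=g(s)\in H^n(X)$. By Lemma \ref{lem:framedSt} and \eqref{eq:strict}, the class $\St(x)$ is the image of $s^pe_0$ under $H_{C_p}(g)$.

Suppose $x^p=0$. Then $s^p=0$, since $g$ induces a ring isomorphism. So $\St(x)=0$, and $x=0$ by \eqref{eq:bottom}. Iterating, we find that $H^\bullet(X)$ has no non-zero homogeneous nilpotent elements, and hence no non-zero nilpotent elements at all. For odd $p$ this also excludes classes of odd degree, as they have square zero.

For $p=2$, note that $s^2e_0$ is restricted from $H_\T(S)$. As $g$ is $\T$-equivariant, $\St(x)$ is restricted from $H^\bullet(X)[u]$. So $D_i(x)=0$ for odd $i$. Since $D_n(x)=x$, we get $x=0$ if $n$ is odd.

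(2) Let $x_1,x_2,\dots$ be polynomial generators and put $A=N^\bullet(X)$. Proposition \ref{prop:even} gives framed $E_2$-maps $g_i\colon k[x_i]\to A$ sending $x_i$ to $x_i$. The multiplication $A\oo A\to A$ is a map of $E_\infty$-algebras, hence of framed $E_2$-algebras. Multiplying the $g_i$ successively gives compatible framed maps $k[x_1,\dots,x_r]\to A$. Their colimit is a framed map $H^\bullet(X)\to A$ which induces the identity on cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:framed}]
On a finite-dimensional complex every class of positive degree is nilpotent. So framed formality forces $H^{>0}(X)=0$. Conversely, an $E_\infty$-algebra with cohomology in degree zero is equivalent to its cohomology.

For the second statement we use two theorems of Borel \cite{Bo}. If $G$ has no $p$-torsion, then $H^\bullet(BG)$ is polynomial on even generators, and Theorem \ref{thm:framed}(2) applies. If $G$ has $p$-torsion, then so does $BG$. In that case $H^\bullet(BG)$ is non-zero in some odd degree, and Theorem \ref{thm:framed}(1) applies.
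\end{proof}

\begin{remark}
Theorems \ref{thm:equivariant} and \ref{thm:framed}(2) both apply to $\CP^\infty$. They are consistent because a framed formality need not respect the trivializations of the two circle actions. By Lemma \ref{lem:framedSt}, the automorphism it induces on $H^\bullet(\CP^\infty\times B\T)=k[z,u]$ sends $z^p$ to $\St(z)=z^p-u^{p-1}z$, so it is not the identity.
\end{remark}

\end{document}
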